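\documentclass[twocolumn,prl,aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Kac's Recurrence Formula and the Departure from Unitarity of the $S$--Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scattering matrix can be built as the first return operator of a closed
quantum map. Semiclassical maps are only approximately unitary, and narrow
resonances may magnify the defect without limit. We prove that, on average
over the quasi-energy, the sum of the absolute logarithms of the singular
values is never greater for the $S$--matrix than for the closed map, which
may be any matrix. This belongs to a family of inequalities that
characterizes the attainable densities of singular values. We also bound
the error in $S$ itself. At fixed energy, under a condition on traces, a
mean error $\epsilon$ in the map spoils a fraction of the channels of order
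at most $\sqrt\epsilon$. The hypotheses are verified for the open circular
billiard.
\end{abstract}

\pacs{05.45.Mt, 03.65.Sq, 03.65.Nk}

\maketitle

Kac's formula \cite{Kac} is the quantitative side of the classical
recurrence theorem. For a measure preserving map of a bounded phase space,
it equates the integral of the return time over a region to the volume swept
out by the orbits that start there. Individual orbits may take arbitrarily
long, but each cell of phase space is used at most once on the way back. So,
if an error is committed at every step, the total accumulated by the
returning orbits cannot exceed the error of a single iteration, integrated
over the whole phase space.

Ozorio de Almeida and Vallejos \cite{OV} described scattering as a first
return to the opening and carried this picture into quantum mechanics. Let a
Hilbert space $H$ of dimension $N$ be split by orthogonal projectors
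$P_0,P_1$ into an opening $H_0$, with $N_0$ channels, and an interior $H_1$.
A map $V$ on $H$, with blocks $V_{ij}=P_iVP_j$, has the scattering matrix
\begin{equation}
S_V(z)=V_{00}+zV_{01}(1-zV_{11})^{-1}V_{10},\quad z=e^{i\theta}.
\label{S}
\end{equation}
Their matrix corresponds to $z=1$, and varying the quasi-energy $\theta$
amounts to changing the overall phase of $V$. They showed that $S_V$ is
unitary if $V$ is. For a semiclassical map that misses unitarity by
$\epsilon$, they estimated the error in $S_V$ as $\epsilon(1-V_{11})^{-2}$
and argued that the second factor stays finite as $\hbar\to0$.

Two examples show what such an estimate must contend with. In the first, $U$
shifts $N$ states cyclically, one of them is open, and $V=e^{\epsilon}U$.
All the eigenvalues of $V_{11}$ vanish, yet $|S_V|=e^{N\epsilon}$. The defect
grows exponentially with the return time, and it is its logarithm that obeys
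Kac's formula.

The second example has no classical counterpart. With $\tau^2+\kappa^2=1$,
an isolated resonance is described by
\begin{equation}
U=\begin{pmatrix}-\tau&\kappa e^{i\alpha}\\ \kappa&\tau e^{i\alpha}\end{pmatrix},
\qquad S_U=\frac{ze^{i\alpha}-\tau}{1-\tau ze^{i\alpha}} .
\label{res}
\end{equation}
Dividing the second column by $\tau$ is an arbitrarily small change when
$\tau$ is near 1, but it puts a pole on the unit circle. Even the average of
$|S_V|$ over $\theta$ then diverges. Nor can we assume a bounded inverse in
(\ref{S}) when there are trapped orbits. If $\|(1-zU_{11})^{-1}\|\le K$ for
all $\theta$, Parseval's identity gives
$\sum_n|U_{11}^n\psi|^2\le K^2|\psi|^2$, whereas a wave packet on a trapped
orbit survives for ever more bounces as $\hbar\to0$.

We shall show that the classical accounting of errors nevertheless holds for
every quantum map, with no assumption about its resonances.

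Brackets $\langle\cdot\rangle$ will denote the average over $\theta$, in
which the finitely many singular points of (\ref{S}) are ignored. A matrix
with singular values $\sigma_1\ge\sigma_2\ge\dots$ has trace norm
$\|\cdot\|_1=\sum_j\sigma_j$, and it is a contraction if $\sigma_1\le1$. Its
{\em gains} and {\em losses} are
\[
g_j=\max(\ln\sigma_j,0),\qquad l_j=\max(-\ln\sigma_j,0),
\]
and all of them vanish exactly when it is unitary. A function $f$ on
$[0,\infty)$ is {\em admissible} if it is continuous, concave and
nondecreasing, with $f(0)=0$. By $f(\infty)$ we mean its limit. The main
result extends the recurrence theorem of Ref.~\cite{OV} to nonunitary maps:

(I) For every matrix $V$, every opening and every admissible $f$,
\begin{align}
\Big\langle\sum_{j=1}^{N_0}f\big(g_j(S_V)\big)\Big\rangle
 &\le\sum_{j=1}^{N}f\big(g_j(V)\big),\label{gain}\\
\Big\langle\sum_{j=1}^{N_0}f\big(l_j(S_V)\big)\Big\rangle
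 &\le\sum_{j=1}^{N}f\big(l_j(V)\big).\label{loss}
\end{align}

(II) There are no further constraints, in the following sense. Fix $N_0$ and
nonzero real numbers $x_1,\dots,x_r$. Let $\mu$ be a positive measure of mass
$N_0$ on the real line such that, for both signs and all admissible $f$,
\begin{equation}
\int f\big(\max(\pm x,0)\big)\,d\mu\le\sum_j f\big(\max(\pm x_j,0)\big).
\label{order}
\end{equation}
Then $\mu$ is a weak limit of the densities
$\langle\sum_j\delta(x-\ln\sigma_j(S_V))\rangle$ for a sequence of maps $V$
with $N_0$ open channels, whose singular values other than 1 are exactly
$e^{x_1},\dots,e^{x_r}$. The dimension $N$ may grow along the sequence.

In particular, the choice $f(x)=x$ gives
\begin{equation}
\Big\langle\sum_{j=1}^{N_0}|\ln\sigma_j(S_V)|\Big\rangle
\le\sum_{j=1}^{N}|\ln\sigma_j(V)| ,
\label{total}
\end{equation}
with equality in our first example. Thus a mean logarithmic defect $\epsilon$
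per state of the closed map produces at most $(N/N_0)\epsilon$ per channel.
The factor $N/N_0$ is the classical mean return time when all of phase space
is accessible \cite{LV}. The choice $f(x)=\min(x,c)$ bounds the mean number
of channels whose amplitude is off by a factor of at least $e^c$, even if $V$
is singular.

The proof requires three elementary properties of (\ref{S}). They come from
the fact that $\chi_0=S_V\psi_0$ is the solution of the feedback equation
\begin{equation}
V(\psi_0\oplus z\chi_1)=\chi_0\oplus\chi_1 .
\label{feedback}
\end{equation}
First, comparing norms shows that $S_V$ is a contraction, or unitary,
whenever $V$ is. Second, if $V$ is invertible, reading (\ref{feedback})
backwards gives $S_V(z)^{-1}=S_{V^{-1}}(1/z)$. Since
$S_V(z)^\dagger=S_{V^\dagger}(\bar z)$, on the unit circle we have
\begin{equation}
(S_V^\dagger)^{-1}=S_{(V^\dagger)^{-1}} ,
\label{dual}
\end{equation}
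which exchanges gains and losses. Third, define $R_V=(1-zP_1V)^{-1}P_0$ and
$L_V=P_0(1-zVP_1)^{-1}$, so that $S_V=P_0VR_V=L_VVP_0$. For any two maps, the
relations $R_V=P_0+zP_1VR_V$ and $L_U=P_0+zL_UUP_1$ yield
\begin{equation}
S_V-S_U=L_U(V-U)R_V .
\label{diff}
\end{equation}

The main step is to replace each amplifying direction of $V$ by a fictitious
channel from which nothing is allowed to leave. Write
$Vv_j=\sigma_ju_j$ with orthonormal bases $u_j,v_j$, and suppose that exactly
$r$ of the $\sigma_j$ exceed 1. Adjoin a space $H_a$ with orthonormal basis
$e_1,\dots,e_r$. Define $W$ on $H\oplus H_a$ by $Wv_j=\sigma_ju_j$ for $j>r$
and by
\[
Wv_j=\frac{u_j}{\sigma_j}-b_je_j,\qquad We_j=b_ju_j+\frac{e_j}{\sigma_j}
\]
for $j\le r$, where $b_j=(1-\sigma_j^{-2})^{1/2}$. Then $W$ is a contraction,
and its blocks with respect to $H\oplus H_a$ satisfy
\begin{equation}
W=\begin{pmatrix}C&B\\ B'&D\end{pmatrix},\qquad V=C-BD^{-1}B' .
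\label{W}
\end{equation}
Here $C$ is obtained from $V$ by inverting the singular values that exceed 1.
Also $\ln\det D=-G(V)$, where $G=\sum_jg_j$ is the total gain.

Let $M(z)$ be the scattering matrix of $W$ for the enlarged opening
$H_0\oplus H_a$. It is a contraction, with $M_{00}=S_C$ and $M_{aa}(0)=D$.
Expanding the determinant of
\[
\begin{pmatrix}1-zC_{11}&-P_1B\\ zB'P_1&D\end{pmatrix}
\]
about each of its diagonal blocks, we find
\begin{equation}
\det M_{aa}(z)=\det D\;\frac{\det(1-zV_{11})}{\det(1-zC_{11})} .
\label{det}
\end{equation}
So $M_{aa}$ is invertible for all but finitely many $z$. Denote its singular
values by $e^{-\gamma_j}$, with $\gamma_1\ge\dots\ge\gamma_r\ge0$. Jensen's
formula reads $\langle\ln|1-z\lambda|\rangle=\max(\ln|\lambda|,0)$, and
$C_{11}$ has no eigenvalues outside the unit circle. Hence
\begin{equation}
\Big\langle\sum_j\gamma_j\Big\rangle
=G(V)-\sum_{|\lambda|>1}\ln|\lambda| ,
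\label{jensen}
\end{equation}
where $\lambda$ runs over the eigenvalues of $V_{11}$.

According to (\ref{W}), $W$ acts as $V$ when the input in $H_a$ is adjusted
so that the output in $H_a$ vanishes. Imposing this condition after solving
the feedback equation for $W$ gives
\begin{equation}
S_V=S_C-M_{0a}Y,\qquad Y=M_{aa}^{-1}M_{a0} .
\label{schur}
\end{equation}
The contraction $M$ sends $\psi_0\oplus(-Y\psi_0)$ to $S_V\psi_0\oplus0$, so
that $S_V^\dagger S_V\le1+Y^\dagger Y$. Moreover,
$M_{a0}M_{a0}^\dagger+M_{aa}M_{aa}^\dagger\le1$ implies
\begin{equation}
1+YY^\dagger\le(M_{aa}^\dagger M_{aa})^{-1}.
\label{Y}
\end{equation}
The matrices $Y^\dagger Y$ and $YY^\dagger$ share their nonzero eigenvalues.
It follows that $g_j(S_V)\le\gamma_j$ for $j\le r$ and that the other gains
vanish. Together with (\ref{jensen}), this proves
\begin{equation}
\langle G(S_V)\rangle+\sum_{|\lambda|>1}\ln|\lambda|\le G(V).
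\label{linear}
\end{equation}
This is (\ref{gain}) for $f(x)=x$, with an extra term. Any spuriously growing
resonances must be paid for out of the same total $G(V)$.

An admissible function is the increasing limit of its piecewise linear
interpolants, which are positive combinations of the functions $\min(x,c)$.
It therefore suffices to treat these. Let $V'$ be obtained from $V$ by
resetting to 1 the $k$ singular values that exceed $e^c$. By (\ref{diff}),
$S_V-S_{V'}$ has rank at most $k$, so that
$\sigma_{j+k}(S_V)\le\sigma_j(S_{V'})$. Applying (\ref{linear}) to $V'$,
\begin{align*}
\Big\langle\sum_j\min\big(g_j(S_V),c\big)\Big\rangle
&\le kc+\langle G(S_{V'})\rangle\le kc+G(V')\\
&=\sum_j\min\big(g_j(V),c\big).
\end{align*}
For the losses we reset instead the singular values below $e^{-c}$. Then $V'$
is invertible, the same interlacing holds at the lower end of the spectrum,
and (\ref{dual}) allows us to apply (\ref{linear}) to $(V'^\dagger)^{-1}$.
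This completes the proof of (I).

To prove (II) we run the construction in reverse, using two standard facts.
The first is that a square rational matrix function, analytic in the closed
disc and unitary on the circle, has the form (\ref{S}) for some finite
unitary map \cite{real}. The second is the Fej\'er--Riesz theorem. Given a
trigonometric polynomial $0\le p\le1$ of degree $d$, it provides polynomials
$a,b$ of degree at most $d$ with $|a|^2=p$ and $|b|^2=1-p$ on the circle. If
$p>0$, we may take $a$ without zeros in the closed disc. On the circle,
\begin{equation}
Q_p=\begin{pmatrix}a&-z^d\bar b\\ b&z^d\bar a\end{pmatrix}
\label{Q}
\end{equation}
is then unitary, and both $Q_p$ and $z^dQ_p^\dagger$ are polynomials in $z$.

Consider first one channel, a single gain $x>0$, and a bounded function
$h(\theta)\ge0$ with $\langle h\rangle\le x$. For small $\delta>0$, let $p$
be a Fej\'er mean of $\exp[-2(1-\delta)h-\delta x]$. Then $0<p<1$, and
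convexity gives $m\equiv-\frac12\langle\ln p\rangle<x$, while
$|a(0)|=e^{-m}$. Form $M$ by multiplying the first row of $Q_p$ by
$(w-z)/(1-wz)$, with $w=e^{m-x}$. Regard the first channel as fictitious,
realize $M$ by a unitary map $W$, and define $V$ by (\ref{W}). We have
$|D|=|M_{aa}(0)|=e^{-x}$, and the unitarity of $W$ gives
\[
|V\psi|^2=|\psi|^2+|D^{-1}B'\psi|^2,\qquad \|B'\|^2=1-|D|^2 .
\]
Thus the singular values of $V$ are $e^x,1,\dots,1$. By (\ref{schur}),
$|S_V|=|\det M/M_{aa}|=p^{-1/2}$. Letting $d\to\infty$ and then $\delta\to0$,
we find that $\ln|S_V|$ tends to $h$ in measure and stays uniformly bounded.
The case of a single loss, with $x<0$ and $h\le0$, follows from (\ref{dual}).

We next share out $\mu$ among the $x_j$. Strassen's theorem \cite{Strassen}
states that if two integrable random variables satisfy
${\rm E}f(\xi')\le{\rm E}f(\xi)$ for all nondecreasing concave $f$, then they
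can be coupled so that ${\rm E}(\xi'|\xi)\le\xi$. Suppose that $r_+$ of the
$x_j$ are positive. Taking $f=\min(x/c,1)$ in (\ref{order}) and letting
$c\to0$ shows that $\mu$ has mass at most $r_+$ on $(0,\infty)$. We complete
this mass to $r_+$ with an atom at zero and apply the theorem, with $\xi$
uniform among the positive $x_j$. The negative axis is treated likewise. Away
from zero we obtain $\mu=\sum_j\mu_j$, where $\mu_j$ lies on the same half
line as $x_j$, has mass $m_j\le1$, and satisfies
$\int|x|\,d\mu_j\le|x_j|$. We may assume that the supports are bounded,
because cutting off $|x|$ at a large value preserves these conditions and
approximates $\mu$ weakly.

Identify channel $i$ at quasi-energy $\theta$ with the point
$i-1+\theta/2\pi$ of $[0,N_0)$. Lay intervals of lengths $m_j$ end to end in
this segment, as in the wrap-around rule of scheduling theory \cite{McN}.
Since $m_j\le1$, the $j$th interval covers each $\theta$ at most once. Choose
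$h_j(\theta)$ with distribution $\mu_j$ on the covered arc and equal to zero
elsewhere. Let $S_j$ be the one-channel scatterer built above for $x_j$ and
$h_j$. If the interval lies within one channel, let $S_j$ act on that channel
and leave the others unchanged. Otherwise it occupies an arc $I$ in channel
$i$ and a disjoint arc in channel $i+1$. We then use
\[
z^dQ_p^\dagger\,{\rm diag}(S_j,1)\,Q_p ,
\]
with $Q_p$ acting on these two channels and extended by the identity, and
with $p$ a Fej\'er mean of the indicator of $I$. As $d\to\infty$, $Q_p$
becomes diagonal on $I$ and antidiagonal off $I$, in measure. So $S_j$ is
routed to the required channel.

It remains to connect all these elements in series. Given two maps with
$N_0$ channels, form $V'\oplus V''$, exchange the outputs in the two
openings, and count the second opening as part of the interior. By
(\ref{feedback}), the scattering matrix is $zS_{V''}S_{V'}$, while the
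singular values of the new map are those of $V'$ and $V''$ together. The
complete chain therefore has exactly the prescribed singular values. The
factors of its $S$--matrix are uniformly bounded, as are their inverses, and
they become diagonal in measure. Since the intervals do not overlap, the
logarithms of the singular values of the product have the limiting density
$\mu$. This proves (II).

A nearly unitary matrix could still be the wrong one, so we now compare $S_V$
with the scattering matrix of an exact map. Set
$\Delta(X)=\sum_j\ln[1+\sigma_j(X)]$.

(III) If $U$ and $C$ are contractions and $V$ is arbitrary, then
\begin{align}
\langle\|S_C-S_U\|_1\rangle&\le\|C-U\|_1 ,\label{lip}\\
\langle\Delta(S_V-S_U)\rangle&\le5\,\|V-U\|_1 .\label{logerr}
\end{align}

Indeed, $T=P_1C$ satisfies $P_0\le1-TT^\dagger$. Parseval's identity then
leads to a telescoping sum,
\[
\langle R_CR_C^\dagger\rangle=\sum_{n\ge0}T^nP_0T^{\dagger n}
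\le\sum_{n\ge0}T^n(1-TT^\dagger)T^{\dagger n}\le1 .
\]
This is the quantum form of the statement that each cell is used at most
once. In the same way $\langle L_U^\dagger L_U\rangle\le1$. For unit vectors
$u,v$, the Cauchy--Schwarz inequality gives
$\langle|L_Uu|\,|R_C^\dagger v|\rangle\le1$. Inserting the singular value
decomposition of $C-U$ in (\ref{diff}) proves (\ref{lip}).

For (\ref{logerr}), take $C$ from (\ref{W}). We have
$M_{0a}^\dagger M_{0a}\le Z$, where $Z=1-M_{aa}^\dagger M_{aa}$, so the
singular values of $M_{0a}Y$ are at most those of $Z^{1/2}Y$. By (\ref{Y}),
$Z^{1/2}YY^\dagger Z^{1/2}\le Z^2(1-Z)^{-1}$. Hence (\ref{schur}) gives
$\sigma_j(S_V-S_C)\le2\sinh\gamma_j$, with rank at most $r$. Since
$1+2\sinh\gamma\le e^{2\gamma}$, Eq.~(\ref{jensen}) yields
$\langle\Delta(S_V-S_C)\rangle\le2G(V)$. Rotfel'd's inequality \cite{Bhatia}
states that $\Delta(X+X')\le\Delta(X)+\Delta(X')$. Combining it with
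$\Delta\le\|\cdot\|_1$ and (\ref{lip}),
\[
\langle\Delta(S_V-S_U)\rangle\le2G(V)+\|C-V\|_1+\|V-U\|_1 .
\]
Let $s$ be the sum of $\sigma_j(V)-1$ over $j\le r$. Then $G(V)\le s$ and
$\|C-V\|_1\le2s$. Mirsky's inequality \cite{Bhatia},
$\sum_j|\sigma_j(V)-\sigma_j(U)|\le\|V-U\|_1$, gives $s\le\|V-U\|_1$, and
(\ref{logerr}) follows.

The cyclic shift with $C=e^{-\epsilon}U$ saturates (\ref{lip}) as
$\epsilon\to0$. With $V=e^{x/N}U$ and $N\to\infty$, it gives
$\|V-U\|_1\to x$ and $|S_V-S_U|=e^x-1$. So the function $\ln(1+\sigma)$ in
(\ref{logerr}) is optimal up to a constant factor, although we do not claim
that the constant 5 is.

At a single quasi-energy, the example (\ref{res}) rules out any uniform bound
on the norm of the error. We can, however, count the channels that it
affects:

(IV) Let $U$ be unitary, $V$ arbitrary, $0<\eta\le1$ and $0<t\le2$. At every
$\theta$ where $S_V$ is finite, the number $n_t$ of singular values of
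$S_V-S_U$ that exceed $t$ satisfies
\begin{equation}
n_t\le12\,\eta\rho+\frac{4\,\|V-U\|_1}{\eta t},
\label{fixed}
\end{equation}
where $\rho={\rm Re}\sum_{n\ge0}(1-\eta)^nz^n\Tr U_{11}^n$ is a smoothed
density of resonances.

By continuity in $\theta$, we may assume that $A=1-zU_{11}$ and $1-zV_{11}$
are invertible. Let $\nu$ be the number of singular values of $A$ below
$\eta$. The matrix $A_\eta=\eta+(1-\eta)A$ has at least $\nu$ singular values
not exceeding $2\eta$, and its Hermitian part is at least $\eta$. Therefore
\[
\rho={\rm Re}\Tr A_\eta^{-1}\ge\eta\sum_j\sigma_j(A_\eta)^{-2}\ge\frac{\nu}{4\eta}.
\]
Next, $R_U^\dagger R_U=1+E^\dagger E$ with $E=A^{-1}U_{10}$, and unitarity
gives $EE^\dagger=A^{-1}+(A^\dagger)^{-1}-1$. This quadratic form is at most
$2/\eta-1$ on a subspace of codimension $\nu$. Hence at most $\nu$ singular
values of $R_U$ exceed $\sqrt{2/\eta}$, and taking adjoints shows the same
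for $L_U$.

Put $X=V-U$, and let $k\le4\|X\|_1/\eta t$ be the number of its singular
values above $\eta t/4$. Imposing $k+3\nu$ linear conditions on
$\psi\in H_0$, we can ensure that
\begin{align*}
|XR_V\psi|&\le(\eta t/4)\,|R_V\psi|,\\
|A^{-1}P_1XR_V\psi|&\le\eta^{-1}|XR_V\psi|,\\
|R_U\psi|&\le\sqrt{2/\eta}\;|\psi|,\\
|L_UXR_V\psi|&\le\sqrt{2/\eta}\;|XR_V\psi| .
\end{align*}
Since $R_V=R_U+zA^{-1}P_1XR_V$ and $t\le2$, the first three lines give
$|R_V\psi|\le2\sqrt{2/\eta}\,|\psi|$. Then (\ref{diff}) gives
$|(S_V-S_U)\psi|\le t|\psi|$. Thus $n_t\le k+3\nu$, which proves
(\ref{fixed}).

Suppose now that $N\to\infty$ with $\|V-U\|_1\le\epsilon N$, and that
\begin{equation}
\Tr U_{11}^n=o(N)\quad\mbox{for each fixed } n\ge1 .
\label{traces}
\end{equation}
This is the quantum counterpart of the condition that the trapped periodic
orbits fill zero volume. It implies $\rho\le N+o(N)$ for fixed $\eta$,
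uniformly in $\theta$. Choosing $\eta=\sqrt{\epsilon/3t}$, we obtain
\begin{equation}
n_t/N\le14\sqrt{\epsilon/t}+o(1),
\label{sqrt}
\end{equation}
which is trivially true if this $\eta$ exceeds 1. For an opening of classical
size, $N_0$ is proportional to $N$, so that (\ref{sqrt}) bounds the fraction
of spoiled channels.

The square root cannot be improved. Take the direct sum of $N_0=N/2$
resonances (\ref{res}), with $\alpha_j=2\pi(j-\frac12)/N_0$ and
$1-\tau\ll1/N_0$. Then (\ref{traces}) holds and $S_U(1)\approx-1$. Moving the
first $m$ phases to zero changes $m$ channels to $+1$, at a cost
$\epsilon\le2\pi(m/N)^2$. Nor can (\ref{traces}) simply be dropped. If all
the phases equal one small $\alpha\gg1-\tau$, an error of size $\alpha$
changes every channel.

We can check these hypotheses for the open circular billiard of
Ref.~\cite{OV}. Take unit radius and wavenumber $k=1/\hbar$. Up to a constant
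phase, Miller's kernel \cite{Miller} for the Birkhoff map is
\[
\Big(\frac{k}{4\pi}\sin\frac\phi2\Big)^{1/2}e^{2ik\sin(\phi/2)},
\qquad 0<\phi=q'-q<2\pi .
\]
It is diagonal in angular momentum, with eigenvalues $v_m$, and Parseval's
identity gives $\sum_m|v_m|^2=2k$ exactly. Let $V$ be its restriction to the
$N=2k+O(1)$ modes with $|m|<k$. For any $\delta>0$, stationary phase gives
\[
v_m=e^{ik\Phi(m/k)-i\pi/4}+o(1)
\]
uniformly for $|m|\le(1-\delta)k$, where
$\Phi(y)=2\sqrt{1-y^2}-2y\arccos y$. The end points of the integral are not
stationary there, and they contribute $O(k^{-1/2})$. The remaining modes must
then carry $\sum|v_m|^2\le2\delta k+o(k)$. Since $\delta$ is arbitrary, the
diagonal unitary map $U$ whose entries $u_m$ are the phases of the $v_m$
satisfies $\|V-U\|_1=o(N)$.

In the discrete Fourier basis of $N$ equally spaced boundary points, $P_1$ is
the indicator of the wall. Replace it by a Fej\'er mean $P$ of fixed high
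order. This changes $\Tr(P_1U)^n$ by at most $n\|P_1-P\|_1$, an arbitrarily
small multiple of $N$ for large $N$. Now $P$ is a fixed combination of cyclic
shifts of $m$, so $\Tr(PU)^n$ is a fixed combination of sums
$\sum_mu_{m+d_1}\cdots u_{m+d_n}$ with fixed integers $d_j$. For
$|m|\le(1-\delta)k$, successive terms have the ratio
$e^{-2in\arccos(m/k)}+o(1)$. Outside small neighbourhoods of finitely many
values of $m/k$, this ratio stays away from 1, and the sum over a block of
any fixed length is bounded independently of that length as $k\to\infty$.
Taking long blocks and small neighbourhoods proves (\ref{traces}). Thus, as
$k\to\infty$ through any energies at which it is finite, the semiclassical
$S$--matrix agrees to any fixed accuracy with the unitary matrix $S_U$,
outside a vanishing fraction of the channels.

Several earlier results border on ours. That unitary maps and contractions
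keep their character under (\ref{S}) is basic to the theory of characteristic
functions \cite{NF} and to the bounded real lemma of system theory
\cite{Ball}. These are the cases of (I) in which the right hand sides of both
inequalities, or of (\ref{gain}) alone, vanish. Unitarity and continuity of
the analogous composition on graphs were proved by Kostrykin and Schrader
\cite{KS}. Gr\"unbaum, Bourgain and their collaborators \cite{GVWW,BGVW}
identified the first return operator with a Schur function and obtained
quantum versions of Kac's formula for unitary maps. The telescoping sum
behind (\ref{lip}) is the one that they use for survival probabilities. For
uniform absorption, the deficit of unitarity is known to be governed by the
time delay \cite{SS}.

The duality (\ref{dual}) is that of Ref.~\cite{PMB}, and the reversal of
channels in (\ref{W}) is a form of the Potapov--Ginzburg transform \cite{AD}.
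The quantity $G$ is the matrix size on which O.~Nevanlinna \cite{Nev} based a
value distribution theory. Logarithmic integrals also appear in Bode type
relations \cite{Chen} and in recent determinant sum rules for passive
scatterers \cite{Han}. A determinant measures only the difference between
total gain and total loss, and these may cancel. To our knowledge, the
separate control of the two in (I), its converse (II), and the bounds
(\ref{logerr}) and (\ref{fixed}) for maps with gain are new.

Finally, these results give a rigorous form to the inheritance of approximate
unitarity proposed in Ref.~\cite{OV}, and they mark its limits. They do not
guarantee a given matrix element at a given energy, which a single resonance
can spoil. Neither do they estimate how well a semiclassical map represents
the exact wave equation. Once that error is known in the trace norm, however,
(III) and (IV) carry it over to the $S$--matrix, with no knowledge of the
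narrowest resonance.

\end{document}
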